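\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\om{\omega}
\def\vep{\varepsilon}
\def\vp{\varphi}
\def\sm{\setminus}
\def\w{\mathbf{w}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Seq}{Seq}

\begin{document}
\title{Wild sets and uncountable wild ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two problems of Brazas and Mitra on wild sets and their transfinite iteration. There are Peano continua of uncountable wild rank. The ranks of one-dimensional Peano continua are exactly the ordinals $\le\om_1$, while planar sets have countable rank. In dimension two every ordinal below the supremum of the projective ordinals occurs, and whether $\om_2$ occurs is independent of ZFC. The wild sets of compact metric spaces are, up to homeomorphism, exactly the path-closed $\boldsymbol{\Sigma}^1_2$ subsets of Polish spaces.
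\end{abstract}

\maketitle

\section{Introduction and definitions}
A point of a space is {\it wild}, if arbitrarily small essential loops are based at it, as at the origin of the Hawaiian earring. The set of wild points is a basic tool in the homotopy theory of one-dimensional spaces \cite{ConnerEda, E:onedim}. Replacing loops by $n$-spheres gives the $\pi_n$-wild set $\w_n(X)$. Brazas and Mitra \cite{BM:iterated} iterated this operation transfinitely, in the manner of the Cantor--Bendixson derivative, and showed that the homotopy type of every iterate is a homotopy invariant of $X$. The stage at which the iteration stops is the {\it $\pi_n$-wild rank} $\rk_n(X)$.

For Peano continua the first step is described by the following theorem \cite[Theorem 1.2]{BM:higher}, restated in \cite[Theorem 2.14]{BM:iterated}.
\begin{quote}
(BM)\quad The $\pi_n$-wild set of a Peano continuum is compact. For every non-empty compact metric space $X$ there is a Peano continuum $X'\supsetneq X$ with $\w_n(X')=X$ and $\dim X'=\max\{n,\dim X\}$.
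\end{quote}
From the second step on the iterates need not be closed, so the usual proof that the Cantor--Bendixson rank is countable does not apply. Brazas and Mitra proved that every non-zero countable ordinal is the $\pi_n$-wild rank of an $n$-dimensional Peano continuum \cite[Theorem 1.1]{BM:iterated}. They left two problems open for each $n\ge1$ \cite[Problems 1.2 and 1.3]{BM:iterated}.
\begin{quote}
Which spaces are homeomorphic to $\w_n(X)$ for a compact metric space $X$? Is there a compact metric space, or equivalently a Peano continuum, whose $\pi_n$-wild rank is uncountable?
\end{quote}

We solve both problems for every $n\ge 1$. There is an $n$-dimensional Peano continuum of $\pi_n$-wild rank $\om_1$ (Theorem~\ref{thm:omega1}). For $n=1$ this example is optimal in two respects. Every subset of the plane has countable rank (Theorem~\ref{thm:plane}), and no one-dimensional compact metric space has rank greater than $\om_1$ (Theorem~\ref{thm:bound}). One more dimension allows much larger ranks. Every infinite ordinal which is the rank of a projective well-founded relation is the $\pi_n$-wild rank of a Peano continuum of dimension at most $n+1$ (Theorem~\ref{thm:projective}). Consequently ZFC does not decide whether a Peano continuum can have wild rank $\om_2$. The first problem is answered by Theorem~\ref{thm:sets}: the spaces in question are the path-closed $\boldsymbol{\Sigma}^1_2$ subsets of Polish spaces.

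We now fix the terminology. All spaces are separable and metrizable, maps are continuous, and a {\it compactum} is a compact space. We fix $n\ge1$ and a unit vector $e\in\mathbb{R}^{n+1}$. Let $B$ be the closed ball of radius $1$ with center $e$ and let $S$ be its boundary, so that $0\in S$. The sets $S$ and $B\sm S$ are the two {\it strata} of $B$. A {\it sphere at $x$} in $X$ is a map $f:S\to X$ with $f(0)=x$. It is {\it essential} in $X$, if it does not extend to a map $B\to X$. The diameter of a map is that of its image.

Let $\w(X)=\w_n(X)$ be the subspace of those $x\in X$ at which there are spheres of arbitrarily small diameter that are essential in $X$. Put
\[
\w^0(X)=X,\quad \w^{\al+1}(X)=\w(\w^\al(X)),\quad
\w^\la(X)=\bigcap_{\al<\la}\w^\al(X)
\]
for limit ordinals $\la$. Then $\rk_n(X)$ is the least $\al$ with $\w^{\al+1}(X)=\w^\al(X)$. In (BM) we have $\rk_n(X')=1+\rk_n(X)$, so an infinite rank is unchanged by passing to $X'$.

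A subset $A$ of $X$ is {\it path-closed} in $X$, if $x\in A$ whenever every neighborhood of $x$ contains a path from $x$ to a point of $A$. In this case $f^{-1}(A)$ is closed for every map $f$ from a locally path-connected space to $X$.

The Cantor set is $C\subseteq[0,1]$. The set of finite sequences of natural numbers is $\Seq$, the empty sequence is $(\,)$, concatenation is written $*$, and $s|i$ is the initial segment of $s$ of length $i$. A {\it tree} is a subset of $\Seq$ closed under initial segments. Our references for dimension theory and descriptive set theory are \cite{Engelking} and \cite{Kechris}.

\begin{rmk}
Making a space wild by attaching shrinking circles along a dense set is Eda's earring space construction \cite{E:wild}. Its version for spheres and its iteration along countable ordinals are in \cite{BM:higher, BM:iterated}. In Section 2 we attach a Cantor family of spheres at each chosen point, and we fill some of them with balls. The Cantor families lead to rank $\om_1$. The balls lead beyond it, because a sphere becomes essential when its ball disappears in the course of the iteration.
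\end{rmk}

\section{iterated earring spaces}
The following simple fact is used in every section.

\begin{lmm}\label{lmm:closed}
For every space $X$, the set $\w(X)$ is path-closed in $X$.
\end{lmm}
\begin{proof}
Let $p$ be a path from $x$ to $y$ and $f$ an essential sphere at $y$. The conjugate of $f$ by $p$ is a sphere at $x$ which lies in the union of the images of $p$ and $f$. It is freely homotopic to $f$ and hence essential. If $p$ and $f$ are small, so is the conjugate.
\end{proof}

We construct an infinite tree of balls $Y$, of which our examples will be closed subsets. Choose distinct points $d_j\in B\sm\{0\}$ $(j<\om)$ and a function $\kappa:\om\to\om$ such that, for each $i$, the set $\{d_j:\kappa(j)=i\}$ meets each stratum in a dense subset of that stratum.

Let $F$ be the compactum obtained from $B\times C$ by collapsing $\{0\}\times C$ to a point, again denoted by $0$. We write $[x,c]$ both for a point of $B\times C$ and for its image in $F$. Consider the families $y=(y_s)_{s\in\Seq}$ with $y_{(\,)}\in B\times C$ and $y_s\in F$ for $s\ne(\,)$, under the product topology. Let $x_s(y)\in B$ be the first coordinate of $y_s$. We define
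\[
Y=\{y : \text{ for all } s \text{ and } j, \text{ if } y_{s*(j)}\neq0 \text{ then } x_s(y)=d_j\}.
\]
This set is closed in the product, so it is a compactum.

A {\it node} of level $k$ is a sequence $a=(c_0,j_1,c_1,\dots,j_k,c_k)$ with $c_i\in C$ and $j_i<\om$. We put $s(a)=(j_1,\dots,j_k)$ and call the nodes $a*(j,c)$ the {\it children} of $a$. Define an embedding $\iota_a:B\to Y$ as follows. The point $\iota_a(x)$ has the coordinate $[d_{j_{i+1}},c_i]$ at $s(a)|i$ for $i<k$, the coordinate $[x,c_k]$ at $s(a)$, and $0$ elsewhere. Thus $\iota_{a*(j,c)}(0)=\iota_a(d_j)$.

A point $y$ {\it passes through} $a$, if $k=0$ or $y_{s(a)}\ne0$, and the $C$-coordinate of $y_{s(a)|i}$ is $c_i$ for every $i\le k$. Since the $d_j$ are distinct and non-zero, the nodes through which $y$ passes form a finite or infinite sequence $a_0,a_1,\dots$ in which each term is a child of the preceding one. We call it the {\it chain} of $y$. Define $r_a:Y\to B$ by $r_a(y)=x_{s(a)}(y)$ if $y$ passes through $a$, and $r_a(y)=0$ otherwise. Then $r_a\circ\iota_a$ is the identity. The function $r_a$ is not continuous, but we have the following.

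\begin{lmm}\label{lmm:retraction}
If $M$ is locally connected and $H:M\to Y$ is continuous, then $r_a\circ H$ is continuous.
\end{lmm}
\begin{proof}
Let $k$ be the level of $a$ and $g=x_{s(a)}\circ H$. On the open set where $g\ne0$, the $C$-coordinates of $H$ at $s(a)|0,\dots,s(a)|k$ are defined and continuous, and so they are locally constant. Hence $r_a\circ H$ is there locally equal to $g$ or to $0$. At the zeros of $g$ continuity follows from $|r_a\circ H|\le|g|$.
\end{proof}

For $k<\om$ we define a deformation $\Phi^k_t:Y\to Y$ $(0\le t\le\infty)$ which pulls in the balls of level greater than $k$. It does not move the coordinates $y_s$ with $s$ of length at most $k$. For $s=(j_1,\dots,j_l)$ with $l>k$ put $h_s=\sum_{k+1<i\le l}|d_{j_i}|$, and replace $y_s=[x,c]$ by $[\theta x,c]$, where $\theta\in[0,1]$ is the largest number with
\[
|\theta x|\le\max\{t-h_s,0\}.
\]
Suppose that $s$ has length greater than $k$ and the new coordinate at $s*(j)$ is non-zero. Then $x_s(y)=d_j$ and $t>h_s+|d_j|$, so the coordinate at $s$ has not moved. Hence $\Phi^k_t(y)\in Y$. Each coordinate is continuous in $(y,t)$. The map $\Phi^k_\infty$ is the identity, and $\Phi^k_0$ replaces all coordinates of length greater than $k$ by $0$. The chain of $\Phi^k_t(y)$ is an initial part of the chain of $y$.

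Next we prescribe the stage at which each stratum of each ball is to disappear. The symbol $\infty$ is regarded as greater than every ordinal.

\begin{dfn}\label{dfn:label}
A {\it label system} consists of a space $L$ of {\it labels}, a label $\mathbf{0}$, a map $c\mapsto p_c$ from $C$ to $L$, maps $u,v:L\times\om\times C\to L$, and a function $\ell$ on $L$ whose values are $0$, successor ordinals or $\infty$. The {\it pairs} of a label $p$ are the pairs $(u(p,i,c),v(p,i,c))$ for $i<\om$ and $c\in C$. A pair $(u,v)$ is {\it active at} an ordinal $\al$, if $\ell(v)\le\al<\ell(u)$. We require:
\begin{itemize}
\item[(1)] $\ell(\mathbf{0})=0$ and $\{p:\ell(p)=0\}$ is open in $L$;
\item[(2)] $\ell(v)\le\ell(u)\le\ell(p)$ for every pair $(u,v)$ of $p$;
\item[(3)] for every ordinal $\al$, we have $\al+1<\ell(p)$ if and only if some pair of $p$ is active at $\al$.
\end{itemize}
\end{dfn}

Given a label system, we assign two labels $u_a,v_a$ to each node $a$. The {\it $a$-label} of $x\in B$ is $u_a$ if $x\in S$, and $v_a$ otherwise. For $a=(c_0)$ let $(u_a,v_a)=(p_{c_0},\mathbf{0})$. For $b=a*(j,c)$ let
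\[
(u_b,v_b)=\bigl(u(p,\kappa(j),c),\,v(p,\kappa(j),c)\bigr),
\]
where $p$ is the $a$-label of $d_j$. Let $\tau_a(x)$ be the value of $\ell$ on the $a$-label of $x$.

By (2) the values $\tau_{a_i}(r_{a_i}(y))$ do not increase along the chain $a_0,a_1,\dots$ of $y$. Let $\tau(y)$ be the least of them and put
\[
X_\al=\{y\in Y:\tau(y)>\al\}.
\]
We remark that $\tau(\iota_a(x))\ge\tau_a(x)$, with equality if $x\ne0$ or $a$ has level $0$.

\begin{lmm}\label{lmm:compact}
The space $X_0$ is a compactum of dimension at most $n+1$. If the map $v$ has the constant value $\mathbf{0}$, its dimension is at most $n$.
\end{lmm}
\begin{proof}
Let $\tau(y)=0$, and take $a$ in the chain of $y$ with $\tau_a(r_a(y))=0$. A point $y'$ near $y$ passes through a node $a'$ with $s(a')=s(a)$ whose $C$-coordinates are near those of $a$. The labels of a node depend continuously on these coordinates. If $r_a(y)\in S$, then $\ell(u_a)=0$, and so $\ell(u_{a'})=\ell(v_{a'})=0$ by (1) and (2). Otherwise $r_{a'}(y')\notin S$ and $\ell(v_{a'})=0$. In both cases $\tau(y')=0$. Thus $X_0$ is closed.

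The compactum $\Phi^k_0(X_0)$ is a countable union of compacta each of which embeds in $B\times C^{k+1}$, and in $S\times C^{k+1}$ if $v$ is constantly $\mathbf{0}$. By the countable sum theorem its dimension is at most $n+1$, or $n$ respectively. The maps $\Phi^k_0$ converge uniformly to the identity, so the same bounds hold for $X_0$.
\end{proof}

\begin{lmm}\label{lmm:main}
For every label system and every ordinal $\al$ we have $\w^\al(X_0)=X_\al$.
\end{lmm}
\begin{proof}
The idea is that a node whose pair is active at $\al$ contributes an unfilled sphere to $X_\al$, and that (3) places such nodes near exactly the points of $X_{\al+1}$.

No value of $\tau$ is a limit ordinal, so $X_\la=\bigcap_{\al<\la}X_\al$ for limit $\la$. It remains to prove $\w(X_\al)=X_{\al+1}$. Let $y\in X_\al$.

\noindent
(Case 1) $\tau(y)>\al+1$ and the chain of $y$ is finite.

Let $a$ be the last node of the chain, $y=\iota_a(x)$, and $p$ the $a$-label of $x$. By (3) there are $i$ and $c$ such that $(u(p,i,c),v(p,i,c))$ is active at $\al$. Let $d_j$ be in the stratum of $x$ with $\kappa(j)=i$, and put $b=a*(j,c)$. Since $\ell(u_b)>\al$, the sphere $\iota_b|S$ lies in $X_\al$. Since $\ell(v_b)\le\al$, we have $r_b(X_\al)\subseteq S$. If $H:B\to X_\al$ extended $\iota_b|S$, then $r_b\circ H$ would be a retraction of $B$ onto $S$ by Lemma~\ref{lmm:retraction}. Hence $\iota_b|S$ is essential in $X_\al$.

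We can let $j\to\infty$ through such indices with $d_j\to x$. The diameter of $\iota_b|S$ tends to $0$, because only the coordinate at $s(a)*(j)$ varies on it. Its base point $\iota_a(d_j)$ is joined to $y$ by a small path in the image of the stratum, and this image is contained in $X_\al$. Conjugating by these paths, we see that $y\in\w(X_\al)$.

\noindent
(Case 2) $\tau(y)>\al+1$ and the chain $a_0,a_1,\dots$ of $y$ is infinite.

The points $y^k=\Phi^k_0(y)=\iota_{a_k}(r_{a_k}(y))$ satisfy $\tau(y^k)\ge\tau(y)$, so they belong to $\w(X_\al)$ by Case 1. For $k\ge1$ join $0$ to $r_{a_k}(y)$ by a path in $B$ which, apart from its initial point, stays in one stratum. Its image under $\iota_{a_k}$ is a path in $X_\al$ from $y^{k-1}$ to $y^k$, all of whose points agree with $y$ in the coordinates of length less than $k$. The infinite concatenations of these paths are arbitrarily small paths in $X_\al$ from points $y^k$ to $y$. By Lemma~\ref{lmm:closed}, $y\in\w(X_\al)$.

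\noindent
(Case 3) $\tau(y)=\al+1$.

Take a node $a$ in the chain of $y$, of level $k$ say, such that $z=r_a(y)$ satisfies $\tau_a(z)=\al+1$. Choose a neighborhood $N$ of $z$ in $B$ which does not contain $S$, which misses $0$ if $k\ge1$, and which misses $S$ if $z\notin S$. Since $\ell(v_a)\le\ell(u_a)$, we have $\tau_a\le\al+1$ on $N$. Let $f$ be a sphere at $y$ in $X_\al$, so small that $x_{s(a)}\circ f$ takes its values in $N$. As $S$ is connected, every point of $f(S)$ passes through $a$.

Let $y'\in f(S)$ and let $b$ be a node after $a$ in the chain of $y'$. Then $(u_b,v_b)$ is a pair of a label $p$ with $\ell(p)\le\tau_a(r_a(y'))\le\al+1$. By (3) this pair is not active at $\al$. But $\ell(u_b)\ge\tau(y')>\al$, and therefore $\ell(v_b)>\al$. Thus $\tau_b>\al$ on all of $B$ for every such $b$, which implies $\Phi^k_t(y')\in X_\al$ for all $t$.

Consequently $f$ is homotopic in $X_\al$ to $\Phi^k_0\circ f=\iota_a\circ r_a\circ f$. If $\ell(v_a)>\al$, this map contracts in $\iota_a(B)\subseteq X_\al$. Otherwise $r_a\circ f$ takes its values in the proper subset $N\cap S$ of $S$, and the map contracts in $\iota_a(S)\subseteq X_\al$. Hence $y\notin\w(X_\al)$.
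\end{proof}

\section{planar and one-dimensional cases}

\begin{thm}\label{thm:omega1}
For every $n\ge1$ there is an $n$-dimensional Peano continuum whose $\pi_n$-wild rank is $\om_1$.
\end{thm}
\begin{proof}
Let $L$ be the set of all trees, including the empty tree $\mathbf{0}$. It is a closed subset of $2^{\Seq}$, so there is a continuous surjection $c\mapsto p_c$ of $C$ onto $L$. For $T\in L$ put $T_i=\{s:(i)*s\in T\}$, and define $u(T,i,c)=T_i$ and $v(T,i,c)=\mathbf{0}$. Let $\ell(\mathbf{0})=0$. If $T$ has an infinite branch, let $\ell(T)=\infty$. For the other trees define recursively $\ell(T)=(\sup_i\ell(T_i))+1$.

The empty tree is isolated in $L$, and $\al+1<\ell(T)$ holds if and only if $\al<\ell(T_i)$ for some $i$. So this is a label system. The values of $\tau$ are countable ordinals or $\infty$. Every countable successor ordinal is $\ell(p_c)$ for some $c$, and hence is a value of $\tau$. Therefore $X_\al\ne X_{\al+1}$ for $\al<\om_1$, while $X_{\om_1}=X_{\om_1+1}$. By Lemmas~\ref{lmm:compact} and \ref{lmm:main}, $X_0$ is a compactum of dimension at most $n$ and rank $\om_1$. Now we apply (BM).
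\end{proof}

For $n=1$ this continuum embeds in $\mathbb{R}^3$, as every one-dimensional compactum does. There is no example in the plane. The proof is a variant of Moore's argument for triods \cite{Moore}, although our triods need not be disjoint.

\begin{thm}\label{thm:plane}
Every subset of the plane has countable $\pi_n$-wild rank.
\end{thm}
\begin{proof}
Suppose that $X\subseteq\mathbb{R}^2$ has uncountable rank and put $A_\al=\w^\al(X)$. Let $\al$ be a countable limit ordinal and take $x\in A_{\al+2}\sm A_{\al+3}$. There are arbitrarily small spheres at $x$ which are essential in $A_{\al+1}$. A sufficiently small one does not lie in $A_{\al+2}$, for it would be essential there as well. So some path in $A_{\al+1}$ leads from $x$ to a point outside $A_{\al+2}$. By Lemma~\ref{lmm:closed} there is a last time at which this path is in $A_{\al+2}$, and the path is not constant after that time. Hence there is an arc $J_\al\subseteq A_{\al+1}\sm A_{\al+2}$.

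At an interior point of $J_\al$ take a sphere which is essential in $A_\al$ and misses the end points of $J_\al$. Its image is not contained in $J_\al$. So it contains an arc $J'_\al$ which meets $J_\al$ in just one point, an end point of $J'_\al$. Then $T_\al=J_\al\cup J'_\al$ is a simple triod in $A_\al$, and
\begin{equation}\label{eq:triod}
T_\be\cap J_\al=\emptyset\quad\text{for countable limit ordinals }\al<\be .
\end{equation}

Choose a closed disk $\Delta$ with rational center and radius which contains the branch point of $T_\al$ in its interior and contains none of the three end points. Shorten each leg so that it ends at its first point on $\partial\Delta$. From a fixed countable base of arcs of $\partial\Delta$ choose disjoint arcs $I_1,I_2,I_3$ such that $J_\al$ ends in $I_1$ and $I_2$, and $J'_\al$ ends in $I_3$. The data $\Delta,I_1,I_2,I_3$ are the same for uncountably many $\al$, and we consider only these.

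The set $\Delta\sm J_\al$ has two components. Let $U_\al$ be the one containing $I_3$. For $\al<\be$ the connected set $T_\be$ meets $I_3$, so $T_\be\subseteq U_\al$ by (\ref{eq:triod}). The end points of $J_\be$ are thus in $I_1\cap U_\al$ and $I_2\cap U_\al$, and they separate $I_3$ from the end points of $J_\al$ in $\partial\Delta$. Hence $U_\be$ misses $J_\al$. It follows that $U_\be\subseteq U_\al\sm J_\be\subsetneq U_\al$. We have obtained a strictly decreasing $\om_1$-sequence of open subsets of $\Delta$, which contradicts second countability.
\end{proof}

For the next theorem $n=1$, and we use two known facts about a compactum $X$ of dimension at most one.
\begin{itemize}
\item[(a)] A loop which is essential in a subset of $X$ is essential in $X$ \cite[Corollary 3.3]{CannonConner}.
\item[(b)] The fundamental group of $X$ injects into the first \v{C}ech homotopy group \cite{EK}. That is, every essential loop remains essential under some map from $X$ to a finite polyhedron.
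\end{itemize}
Because of Lemma~\ref{lmm:closed}, the survival of a loop for one more stage has countably many witnesses. This allows a boundedness argument of the kind known for monotone coanalytic inductive definitions \cite{CenzerMauldin}. We give it directly.

\begin{thm}\label{thm:bound}
Let $X$ be a one-dimensional compactum. Then $\rk_1(X)\le\om_1$. If some iterated wild set of $X$ is empty, then $\rk_1(X)$ is countable.
\end{thm}
\begin{proof}
Put $A_\al=\w^\al(X)$. We show that a closed set $Z\subseteq X$ which meets $A_\al$ for all $\al<\om_1$ has a point lying in $A_\al$ for all ordinals $\al$. The two assertions follow by taking for $Z$ a singleton and $X$, respectively.

By (b) the set $\Omega$ of essential loops is open in the space of maps $S\to X$. So it has a complete separable metric compatible with uniform convergence. Let $(z_i)_{i<\om}$ be a dense sequence in $S$ in which every term is repeated infinitely often. A {\it tower} on a non-empty tree $T$ is a family $(f_s)_{s\in T}$ such that $f_{(\,)}$ is a constant loop in $Z$, $f_s\in\Omega$ for $s\ne(\,)$, and
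\begin{equation}\label{eq:tower}
f_{s*(i)}(0)=f_s(z_i),\quad \diam f_{s*(i)}\le2^{-i}\quad\text{for } s*(i)\in T .
\end{equation}
We identify constant loops with points.

Suppose that there is a tower on $\Seq$. We show by induction on $\al$ that all its loops lie in $A_\al$. Only the successor step needs an argument. The loops $f_{s*(i)}$ lie in $A_\al$ and are essential there, so (\ref{eq:tower}) and the repetition of $z_i$ give $f_s(z_i)\in A_{\al+1}$ for all $s$ and $i$. By Lemma~\ref{lmm:closed}, $f_s(S)\subseteq A_{\al+1}$. Thus $f_{(\,)}$ is the desired point, and it suffices to find a tower on $\Seq$.

A {\it condition} consists of a finite non-empty tree $T$ and closed sets $U_{(\,)}\subseteq Z$ and $U_s\subseteq\Omega$ for the other $s\in T$. It is {\it large}, if for every $\al<\om_1$ there is a tower on $T$ with $f_s\in U_s$ and $f_s(S)\subseteq A_\al$ for all $s\in T$. The condition with $T=\{(\,)\}$ and $U_{(\,)}=Z$ is large. We can strengthen a large condition in two ways so that it stays large.

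First, for $s\in T$ we can add a new element $s*(i)$ with $U_{s*(i)}=\Omega$. Indeed, given $\al$, take a tower witnessing largeness for $\al+1$. Since $f_s(z_i)\in\w(A_\al)$, there is a loop at this point of diameter at most $2^{-i}$ which is essential in $A_\al$. It belongs to $\Omega$ by (a).

Second, for $s\in T$ and $\vep>0$ we can shrink $U_s$ to a closed set of diameter less than $\vep$. Indeed, $U_s$ is a union of countably many such sets. If each of them failed at some countable ordinal, then $U_s$ would fail at the supremum of these ordinals.

Using these operations we get a sequence of large conditions whose trees increase to $\Seq$ and in which, for each $s$, the non-empty closed sets $U_s$ decrease with diameters tending to $0$. Let $f_s$ be their common point. The relations (\ref{eq:tower}) are preserved under uniform limits, so $(f_s)_{s\in\Seq}$ is a tower.
\end{proof}

The Menger curve has rank $0$, and the non-zero countable ranks are realized in \cite[Theorem 1.1]{BM:iterated}. So we have the complete list in dimension one.

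\begin{cor}\label{cor:onedim}
An ordinal is the $\pi_1$-wild rank of a one-dimensional Peano continuum if and only if it is at most $\om_1$.
\end{cor}

\section{higher-dimensional case}
Now we use the balls. A sphere which is about to disappear can keep nearby points wild only if its ball has already disappeared. In this way one stage of the iteration performs a negation followed by an existential quantification over the Cantor set. Finitely many stages therefore evaluate a projective condition.

Put $D=\om\times C$.

\begin{lmm}\label{lmm:normal}
Let $E$ be a projective subset of a Polish space $Z$. There are $m\ge1$ and sets $E_i\subseteq Z\times D^{m-i}$ $(0\le i\le m)$ such that $E_0$ is closed, $E_m=E$, and for $i<m$
\[
z\in E_{i+1}\iff (z,d)\notin E_i\text{ for some }d\in D .
\]
\end{lmm}
\begin{proof}
Consider the displayed operation on all Polish spaces. From the closed sets it produces all open sets. From the open sets it produces all $F_\sigma$ sets, by means of the factor $\om$. Since the Baire space is a $G_\delta$ subset of $C$, it produces all analytic sets from the $F_\sigma$ sets, and all $\boldsymbol{\Sigma}^1_{k+1}$ sets from the $\boldsymbol{\Sigma}^1_k$ sets.
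\end{proof}

For a well-founded relation $\prec$ put $\rho(c)=\sup\{\rho(c')+1:c'\prec c\}$. The {\it rank} of $\prec$ is $\sup_c(\rho(c)+1)$.

\begin{thm}\label{thm:projective}
Let an infinite ordinal $\la$ be the rank of a projective well-founded relation on a Polish space. Then for every $n\ge1$ there is a Peano continuum $X$ of dimension at most $n+1$ such that $\rk_n(X)=\la$ and $\w_n^\la(X)=\emptyset$.
\end{thm}
\begin{proof}
Using a Borel injection, we may assume that the relation $\prec$ is on $C$. Let $Z$ be the topological sum of the spaces $C^k$ for $k\ge1$. Let $E\subseteq Z$ consist of the sequences $(c_1,\dots,c_k)$ for which $c_k\prec\cdots\prec c_1$ fails. This is a projective set which contains no sequence of length one. Take $m$ and $E_0,\dots,E_m$ as in Lemma~\ref{lmm:normal}.

The space $L$ is the topological sum of the following three kinds of labels.
\begin{itemize}
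\item[(i)] The natural numbers $k$, with $\ell(k)=k$. The label $\mathbf{0}$ is $0$.
\item[(ii)] For each $i\le m$, a copy $\{q_i(z)\}$ of $Z\times D^{m-i}$. We put $\ell(q_i(z))=i+1$ if $z\in E_i$, and $\ell(q_i(z))=i$ otherwise.
\item[(iii)] A copy $\{p(z)\}$ of $Z$. We put $\ell(p(z))=m+1$ if $z\in E$. Otherwise $\ell(p(z))=m+\rho(c')+1$, where $c'$ is the last term of $z$.
\end{itemize}
Let $p_c=p((c))$. The pairs of a label, indexed by $\om\times C$, are given by the following table, in which $l<\om$ and $d=(l,c)$.
\[
\begin{array}{c|c|c}
\text{label}&\text{pair of index }(0,c)&\text{pair of index }(l+1,c)\\ \hline
0,\ q_0(z)&(0,0)&(0,0)\\
k+1&(k,0)&(k,0)\\
q_{i+1}(z)&(i,0)&\bigl(i+1,\ q_i(z,d)\bigr)\\
p(z)&(m,0)&\bigl(p(z*(c)),\ q_m(z*(c))\bigr)
\end{array}
\]
The maps $u$ and $v$ so defined are continuous. We check the conditions of Definition~\ref{dfn:label}. The labels with $\ell=0$ are $0$ and the $q_0(z)$ with $z\notin E_0$, so (1) holds. For the first two rows (2) and (3) are immediate.

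For the third row, (2) follows from
\[
\ell(q_i(z,d))\le i+1\le\ell(q_{i+1}(z)).
\]
The pair $(i,0)$ is active exactly at the ordinals $\al<i$. The pair $(i+1,q_i(z,d))$ is active exactly at $i$ if $(z,d)\notin E_i$, and is never active otherwise. So the set of ordinals at which some pair is active is $\{\al:\al\le i\}$ if $z\in E_{i+1}$, and $\{\al:\al<i\}$ if not. This is (3).

For the last row, the pair $(m,0)$ satisfies (2) and is active exactly at the ordinals $\al<m$. Consider the pair belonging to $z*(c)$. If $z*(c)\in E$, both of its labels have the value $m+1$, so it satisfies (2) and is never active. The remaining case is that $z\notin E$ and $c\prec c'$, where $c'$ is the last term of $z$. Then the values of its labels are $m+\rho(c)+1$ and $m$. It satisfies (2), and it is active at $\al$ exactly when $m\le\al\le m+\rho(c)$. Thus the set of ordinals at which some pair of $p(z)$ is active is $\{\al:\al<m\}$ if $z\in E$, and $\{\al:\al<m+\rho(c')\}$ if not. This is (3) again.

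The set $X_\al$ is empty if and only if $\ell(p_c)\le\al$ for all $c$. By Lemma~\ref{lmm:main} the iterated wild sets of $X_0$ therefore become empty exactly at the stage
\[
\sup_c\,(m+\rho(c)+1)=m+\la=\la .
\]
Lemma~\ref{lmm:compact} and (BM) complete the proof.
\end{proof}

Let $\boldsymbol{\delta}^1_\om$ be the supremum of the projective ordinals, that is, of the lengths of the projective prewellorderings of the reals.

\begin{cor}\label{cor:all}
Every infinite ordinal less than $\boldsymbol{\delta}^1_\om$ is the $\pi_n$-wild rank of a Peano continuum of dimension at most $n+1$. Among the Peano continua of dimension at most $n+1$ there is one of largest $\pi_n$-wild rank, and this rank is at least $\boldsymbol{\delta}^1_\om$.
\end{cor}
\begin{proof}
A proper initial segment of a projective prewellordering is projective, which gives the first assertion. Let $M$ be a universal compactum of dimension $n+1$, and let $c\mapsto K_c$ be a map of $C$ onto the hyperspace of non-empty closed subsets of $M$. Then $X=\bigcup_c\{c\}\times K_c$ is a compactum of dimension at most $n+1$. Every map of $S$ or $B$ to $X$ stays in one fiber, and so $\w^\al(X)=\bigcup_c\{c\}\times\w^\al(K_c)$ by induction. Hence $\rk_n(X)=\sup_c\rk_n(K_c)$, and (BM) applies.
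\end{proof}

\begin{cor}\label{cor:independent}
If ZFC is consistent, it does not decide whether there is a Peano continuum of $\pi_n$-wild rank $\om_2$.
\end{cor}
\begin{proof}
Each stage before the rank removes a point, so a rank has cardinality at most $2^{\aleph_0}$. Under the continuum hypothesis it is less than $\om_2$. On the other hand, Harrington \cite{Harrington} proved it consistent with ZFC that $2^{\aleph_0}\ge\aleph_2$ and the reals have a projective well-ordering. In such a model an initial segment of this well-ordering has rank $\om_2$, and Theorem~\ref{thm:projective} applies.
\end{proof}

\section{wild sets of compacta}
We turn to the first problem. Here a $\boldsymbol{\Sigma}^1_2$ condition has to be evaluated in a single step. For this we use $\sin(1/x)$-singularities, which Becker and Ajtai used to code analytic conditions by paths; see \cite[33.17 and 37.11]{Kechris}.

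For a compactum $Z$ and a sequence $\vp$ of maps $\vp_i:Z\to[0,\infty)$ let
\[
Z^\vp=\{(z,y)\in Z\times[-1,1]^\om : y_i=\sin(1/\vp_i(z))\text{ whenever }\vp_i(z)>0\}.
\]
This is a compactum. The fibers of the projection to $Z$ are convex, and the projection is a homeomorphism over the set where all $\vp_i$ are positive.

\begin{lmm}\label{lmm:sine}
Along a path in $Z^\vp$, each $\vp_i$ vanishes either everywhere or nowhere.
\end{lmm}
\begin{proof}
Otherwise there is a path on which $\vp_i$ vanishes only at the initial time. Then $y_i$ takes both values $1$ and $-1$ arbitrarily soon after this time, which contradicts continuity.
\end{proof}

\begin{lmm}\label{lmm:gadget}
Let $N\subseteq C$ be coanalytic. There are a compactum $W\supseteq C\times[0,1]$, in which $C\times[0,1)$ is open, and a map $q:W\to C$ extending the projection, such that the fibers $W_c=q^{-1}(c)$ and the points $b_c=(c,0)$ satisfy the following:
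\begin{itemize}
\item[(1)] $\w(W_c)=\emptyset$;
\item[(2)] if $c\in N$, there is an essential sphere at $b_c$ in $W_c$;
\item[(3)] if $c\notin N$, every map $f:S\to W_c$ with $b_c\in f(S)$ is homotopic to the constant map relative to $f^{-1}(b_c)$.
\end{itemize}
\end{lmm}
\begin{proof}
The set $C\sm N$ is the projection of a $G_\delta$ subset of $C\times C$. So there are maps $\psi_i:C\times C\to[0,\infty)$ such that $c\notin N$ if and only if some $c'$ satisfies $\psi_i(c,c')>0$ for all $i$. Put $Z=C\times C\times B$ and
\[
\vp_i(c,c',x)=\psi_i(c,c')+|x-e| .
\]
In $Z^\vp$ identify the points which have the same $c$ and the same $x\in S$. The quotient is a compactum containing $C\times S$. We obtain $W$ by attaching $C\times[0,1]$, with $(c,1)$ identified with the point $(c,0)$ of $C\times S$. The map $q$ is the coordinate $c$.

The fiber $W_c$ consists of the polyhedron $R$, which is $S$ with an arc attached, and of one {\it sheet} for each $c'$, namely the part over $\{(c,c')\}\times(B\sm S)$. A connected subset of $W_c\sm R$ lies in one sheet. The {\it core} of a sheet is its part over $x=e$. A sheet is {\it good}, if $\psi_i(c,c')>0$ for all $i$. In this case its union with $S$ is a ball whose center is the core. The core of any other sheet is contractible, and it is a path component of $W_c$ by Lemma~\ref{lmm:sine}. The complement $W'_c$ of the union of the cores is open in $W_c$. All $\vp_i$ are positive off the cores, so pushing $x$ radially away from $e$ defines a strong deformation retraction of $W'_c$ onto $R$.

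A small sphere at a point of $W'_c$ is carried by this retraction to a small sphere in $R$, and hence is inessential. A small sphere at a point of a core lies either in a good sheet or in that core. This proves (1). If $c\in N$, no sheet is good. Then the path component of $b_c$ is $W'_c$, which retracts onto $R$, and (2) follows.

Let $c$ and $f$ be as in (3). The only cores which $f$ meets are those of good sheets. Each component of the open set $f^{-1}(W_c\sm R)$ is mapped into one sheet, and only finitely many components meet the compact preimage of the union of the cores. Such a component is an $n$-manifold mapped into an open $(n+1)$-ball. By general position, a homotopy with compact support in it moves $f$ off the center. After these homotopies we push $f$ into $R$. Since $c\notin N$, there is a good sheet, and its union with $R$ has $b_c$ as a strong deformation retract. None of these steps moves $f^{-1}(b_c)$.
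\end{proof}

\begin{thm}\label{thm:sets}
Let $n\ge1$. A space is homeomorphic to $\w_n(X)$ for some compactum $X$ if and only if it is homeomorphic to a path-closed $\boldsymbol{\Sigma}^1_2$ subset of a Polish space. In particular this class of spaces does not depend on $n$.
\end{thm}
\begin{proof}
For a compactum $X$ the inessential spheres form an analytic set, being the restrictions of the maps $B\to X$. A point $x$ is wild if and only if there exists a sequence of essential spheres at $x$ whose diameters tend to $0$. Hence $\w(X)$ is $\boldsymbol{\Sigma}^1_2$. It is path-closed in $X$ by Lemma~\ref{lmm:closed}.

Conversely, let $A$ be a path-closed $\boldsymbol{\Sigma}^1_2$ subset of a Polish space $P$. Embed $P$ in the Hilbert cube $Q$ as a $G_\delta$ set, and choose maps $\vp_i:Q\to[0,\infty)$ so that $P$ is the set where all of them are positive. We regard $P$ as a subset of $K=Q^\vp$. By Lemma~\ref{lmm:sine} no path joins $P$ to $K\sm P$, so $A$ is path-closed in $K$. It is also the projection of a coanalytic subset of $K\times C$. Composing with a map of $C$ onto $K\times C$, we get a map $\pi:C\to K$ and a coanalytic set $N\subseteq C$ with $\pi(N)=A$. Take $W$ as in Lemma~\ref{lmm:gadget}.

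We attach shrinking copies of $W$ to the cone $\Gamma$ over $K$. To be precise, let $V$ be $W$ with $\{b_c:c\in C\}$ collapsed to a point $o$. Identify $\Gamma$ with $\Gamma\times\{(o,o,\dots)\}\subseteq\Gamma\times V^\om$. For $k<\om$ let $\eta_k:W\to\Gamma\times V^\om$ send $w$ to the point whose $\Gamma$-coordinate is $\pi(q(w))$, whose $k$-th $V$-coordinate is the class of $w$, and whose other coordinates are $o$. Put
\[
X=\Gamma\cup\bigcup_{k<\om}\eta_k(W),\qquad W_{k,c}=\eta_k(W_c).
\]
Then $W_{k,c}$ is a copy of $W_c$ which meets $\Gamma$ only in $\eta_k(b_c)=\pi(c)$. Its diameter tends to $0$ as $k\to\infty$, uniformly in $c$, so $X$ is compact. The sets $\eta_k(W)\sm\Gamma$ are open and pairwise disjoint, and $c$ is a continuous function on each of them. Hence a connected subset of $X\sm\Gamma$ lies in one $W_{k,c}$. We show that $\w(X)=A$.

\noindent
(Case 1) $x\notin K$. A small sphere at $x$ lies in the contractible space $\Gamma$ or in one $W_{k,c}$. By Lemma~\ref{lmm:gadget}(1), $x\notin\w(X)$.

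\noindent
(Case 2) $x\in A$. Choose $c\in N$ with $\pi(c)=x$. By Lemma~\ref{lmm:gadget}(2) there is a sphere $f_k$ at $x$ which is essential in $W_{k,c}$. Suppose that $H:B\to X$ extends $f_k$. The set $O=H^{-1}(W_{k,c}\sm\{x\})$ is a union of components of the open set $H^{-1}(X\sm\Gamma)$, and so it is open. The map which equals $H$ on the closed set $H^{-1}(W_{k,c})$ and equals $x$ on the closed set $B\sm O$ extends $f_k$ in $W_{k,c}$, a contradiction. Thus all $f_k$ are essential in $X$, and $x\in\w(X)$.

\noindent
(Case 3) $x\in K\sm A$. Projecting first to $\Gamma$ and then along the cone lines, we retract a neighborhood of $x$ into $K$. This sends the points of $W_{k,c}$ to $\pi(c)$. Since $A$ is path-closed in $K$, the projection of a sufficiently small sphere $f$ at $x$ misses $A$. Hence each component $U_i$ of $f^{-1}(X\sm\Gamma)$ is mapped into some $W_{k_i,c_i}$ with $c_i\notin N$, and $f(\partial U_i)=\{\pi(c_i)\}$.

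Let $f_i$ equal $f$ on $U_i$ and $\pi(c_i)$ on the rest of $S$. We choose a homotopy $H_i$ from $f_i$ to the constant map relative to $S\sm U_i$. If $f_i(S)$ lies in the arc $\eta_{k_i}(\{c_i\}\times[0,1])$, we take $H_i$ inside $f_i(S)$. Otherwise we take it inside $W_{k_i,c_i}$ by Lemma~\ref{lmm:gadget}(3).

Let $\vep>0$. By uniform continuity, each $U_i$ with $\diam f_i\ge\vep$ contains a ball of $S$ whose radius depends only on $f$ and $\vep$. So there are only finitely many such $i$. If $f_i(S)$ does not lie in the arc, then it contains the arc, and for fixed $k$ these arcs have diameters bounded away from $0$. So this happens for only finitely many $i$ with $k_i=k$. Since the diameters of the $W_{k,c}$ tend to $0$, only finitely many $H_i$ have diameter at least $\vep$.

Consequently the homotopy which equals $H_i$ on each $U_i$ and is stationary elsewhere is continuous, being a uniform limit of homotopies which use finitely many $H_i$. It moves $f$ into $\Gamma$. Hence $f$ is inessential, and $x\notin\w(X)$.
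\end{proof}

\begin{cor}\label{cor:sets}
Every Polish space and every $\boldsymbol{\Sigma}^1_2$ subset of the Cantor set is homeomorphic to the $\pi_n$-wild set of a compactum. A locally path-connected space is homeomorphic to such a set if and only if it is Polish.
\end{cor}
\begin{proof}
Only the necessity in the last assertion needs a proof. Let $A$ be locally path-connected and path-closed in a complete metric space $P$. Define a new distance between two points of $A$ as the infimum of the diameters of the paths joining them in $A$, truncated at $1$. This metric is compatible with the topology of $A$. A Cauchy sequence for it has a subsequence whose consecutive terms are joined by paths with summable diameters. Their concatenation extends to a path in $P$, whose end point belongs to $A$ because $A$ is path-closed. So the new metric is complete.
\end{proof}

\begin{rmk}
Path-closedness cannot be omitted from Theorem~\ref{thm:sets}. The $\sigma$-compact set $(\mathbb{Q}\times\mathbb{R})\cup(\mathbb{R}\times\mathbb{Q})$ is locally path-connected and meager in itself. By Corollary~\ref{cor:sets} it is not homeomorphic to the wild set of any compactum.

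Likewise one-dimensionality is needed for both assertions of Theorem~\ref{thm:bound}. The codes of countable well-orderings, compared by length and followed by one more point, form a projective well-founded relation of rank $\om_1+1$. So Theorem~\ref{thm:projective} gives, in ZFC, a two-dimensional Peano continuum whose iterated $\pi_1$-wild sets become empty exactly at the stage $\om_1+1$. We have not identified the largest rank in Corollary~\ref{cor:all}. Our arguments show only that it is at least $\boldsymbol{\delta}^1_\om$ and less than $(2^{\aleph_0})^+$.
\end{rmk}

\end{document}
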